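\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\title{Transient percolation clusters are neither sufficient nor necessary for a phase transition of the rotor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rotor, or XY, model places a planar unit vector at each vertex of a graph and favors the alignment of neighbors. Peres conjectured that it has several Gibbs states at some temperature exactly when bond percolation on the graph has a transient cluster for some $p<1$. We disprove both implications, with graphs of bounded degree. Our first graph has transient percolation clusters and a unique Gibbs state at every positive temperature. Our second graph is recurrent and carries infinitely many mutually singular Gibbs states.
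\end{abstract}

\section{Introduction}

The subject of this paper is the question of which graphs support a phase transition for continuous spins. Let $\Gamma$ be an infinite, connected, locally finite graph, let $n\ge2$ and let $J>0$. In the \emph{$O(n)$ model} each vertex $v$ carries a spin $\sigma_v$ in the unit sphere $S^{n-1}$. A law on spin configurations is a \emph{Gibbs state} if, for every finite set $\Lambda$ of vertices, the conditional density of the spins in $\Lambda$ given all other spins is proportional to
\[
\exp\Big(J\sum \sigma_u\cdot\sigma_v\Big),
\]
where the sum runs over the edges $uv$ that meet $\Lambda$. The case $n=2$ is the \emph{rotor model}. There is a \emph{phase transition} if the Gibbs state is not unique, and there is \emph{symmetry breaking} if some spin is not uniformly distributed in some Gibbs state. We say that $\Gamma$ has \emph{transient percolation} if, for some $p<1$, Bernoulli bond percolation with parameter $p$ almost surely has a cluster on which simple random walk is transient.

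Pemantle and Steif published the following conjecture of Peres in 1999 \cite[Conjecture~1.12]{PS}: for every graph $\Gamma$,
\begin{equation}\label{eq:conj}
\begin{gathered}
\text{the rotor model on $\Gamma$ has a phase transition for some $J$}\\
\text{if and only if $\Gamma$ has transient percolation.}
\end{gathered}
\end{equation}
They proved it for trees of bounded degree, where each side is equivalent to the branching number being larger than one. Other results point in the same direction. Recurrent graphs admit no symmetry breaking \cite{Cas,MW}. Both sides of \eqref{eq:conj} hold on $\Z^d$ for $d\ge3$ \cite{FSS,GKZ}. Moreover, the random paths that Benjamini, Pemantle and Peres \cite{BPP} used to prove transient percolation on $\Z^d$ were later used by Garban and Spencer \cite{GS}, building on \cite{AMMSS}, to prove long-range order of the rotor model. As far as we know, neither implication in \eqref{eq:conj} has been decided for general graphs.

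We show that both implications are false. Our first result is that transient percolation is not sufficient.

\begin{thm}\label{thm:unique}
There is a planar graph of maximum degree $3$ that has transient percolation and on which the $O(n)$ model has exactly one Gibbs state for every $n\ge2$ and every $J>0$.
\end{thm}

The proof adapts the method by which Peled, Samotij and Yehudayoff \cite{PSY} showed that random Lipschitz functions on trees are flat. Their partition functions obey a recursion made of convolutions and powers. They carry a shape property through the recursion, deduce exponential decay of a ratio, and then use the powers to make the decay doubly exponential. We take the same three steps on a sequence of series-parallel graphs, with a three-point ratio inequality in place of their unimodality. The spins at the two ends of these graphs decouple doubly exponentially fast, while percolation joins the two ends with probability close to one.

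Our second result is that transient percolation is not necessary. Recall that every connected subgraph of a recurrent graph is recurrent.

\begin{thm}\label{thm:many}
There are $J>0$ and a recurrent graph of maximum degree $7$ on which the rotor model with parameter $J$ has infinitely many mutually singular Gibbs states.
\end{thm}

There is one state for each integer $r$, and in it a local average of the spins winds $r$ times along every large ring around the origin. The underlying effect is the attraction of vortices to the thin parts of a film, which is familiar in superconductivity \cite{CDG}. We first establish it for a Gaussian interaction on a weighted network. We then use powers and convolutions again, this time to build that interaction out of ordinary rotor edges. Non-uniqueness on a recurrent graph was known for other rotation-invariant interactions \cite{Shl}, but we are not aware of an example for the ferromagnetic rotor model.

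One could also read \eqref{eq:conj} with symmetry breaking in place of phase transition. Theorem~\ref{thm:unique} refutes one half of this variant. The other half is true, and follows from the percolation expansion of Ioffe, Shlosman and Velenik \cite{ISV} combined with our ratio inequality. We include the short proof.

\begin{thm}\label{thm:SB}
If the $O(n)$ model on $\Gamma$ has symmetry breaking for some $n\ge2$ and $J>0$, then $\Gamma$ has transient percolation.
\end{thm}

We close the introduction with the limits of these results. In Theorem~\ref{thm:many} one may prescribe any large $J$ outside a countable set, but our graph depends on $J$. It can be made planar if unbounded degrees are allowed (Remark~\ref{rem:planar}). We do not know whether it can be planar and of bounded degree at once. In particular, we do not decide whether the rotor model on $\Z^2$ has a unique Gibbs state, as it does among translation-invariant states \cite{BFL,MMP}. Theorem~\ref{thm:many} shows that recurrence and bounded degree cannot be enough to prove this.

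\section{From a ratio inequality to doubly exponential decoupling}

This section contains the proofs of Theorems~\ref{thm:unique} and~\ref{thm:SB}. Fix $n\ge2$ and $J>0$. The standard facts on electrical networks used here and later can be found in \cite{LP}.

A \emph{kernel} is a positive continuous function $G(x,y)$ of $x,y\in S^{n-1}$ that depends only on $x\cdot y$. Kernels are closed under pointwise products and under the convolution
\[
(G*G')(x,y)=\int G(x,z)G'(z,y)\,dz,
\]
where $dz$ is the uniform probability measure. For a kernel, or a positive continuous function on the sphere, put $\osc f=\log(\max f/\min f)$.

\subsection{The graphs and their recursion}

We define finite graphs $D_k$, each with two terminals. The graph $D_0$ is a single edge. To form $D_k$, take two chains, each made of three copies of $D_{k-1}$ in series. Join the chains in parallel and attach a pendant edge at each of their two common ends. The free ends of the pendant edges are the terminals. By induction, $D_k$ is series-parallel, its degrees are at most $3$, and its terminals have degree $1$. Every simple path between the terminals has length $2\cdot3^k-1$. Iterated constructions of this kind go back to Moore and Shannon \cite{MS} and, for spin systems, to \cite{BO}.

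Let $G_k(x,y)$ be the partition function of $D_k$ with terminal spins $x$ and $y$. Then $G_0(x,y)=e^{Jx\cdot y}$ and
\begin{equation}\label{eq:rec}
G_k=G_0*\big(G_{k-1}*G_{k-1}*G_{k-1}\big)^2*G_0,
\end{equation}
where the square is pointwise. For $n=2$, the Fourier transform turns \eqref{eq:rec} into a recursion for weights on $\Z$ in which each step takes a third power. This power plays the role of the $d$th power in the recursion of \cite{PSY}.

\subsection{A ratio inequality}

Let $R_t$ denote the rotation by angle $t$ in a two-dimensional subspace of $\R^n$. Call a positive continuous function $f$ on the sphere \emph{$\kappa$-soft} if
\[
f(R_tx)\,f(R_{-t}x)\ge e^{-\kappa t^2}f(x)^2
\]
for all $x$, all $t$ and all choices of the subspace. A kernel $G$ is $\kappa$-soft if $G(\cdot,y)$ is $\k\kappa$-soft for every $y$. The device of comparing two opposite rotations is due to Pfister \cite{Pfi}.

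\begin{claim}\label{clm:soft}
For every $k\ge0$, the kernel $G_k$ is $(2/3)^kJ$-soft.
\end{claim}

\begin{proof}
Since $|R_tx+R_{-t}x-2x|\le2(1-\cos t)\le t^2$, the kernel $G_0$ is $J$-soft. Suppose that $G$ is $\kappa$-soft and $G'$ is $\kappa'$-soft. Then $GG'$ is $(\kappa+\kappa')$-soft. For any real $s$, a change of variables gives
\[
(G*G')(R_{\pm t}x,y)=\int G(R_{\pm(t-s)}x,z)\,G'(R_{\pm s}z,y)\,dz.
\]
By the Cauchy--Schwarz inequality, the product of these two integrals is at least
\[
e^{-\kappa(t-s)^2-\kappa's^2}\,(G*G')(x,y)^2.
\]
Choosing $s=\kappa t/(\kappa+\kappa')$, we see that $G*G'$ is $(1/\kappa+1/\kappa')^{-1}$-soft. Thus in \eqref{eq:rec} the triple convolution divides the parameter by $3$, the square doubles it, and the convolutions with $G_0$ do not increase it.
\end{proof}

\subsection{Exponential and doubly exponential decay}

Put $\delta_k=\osc G_k$. The ratio inequality controls this quantity.

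\begin{lemma}\label{lem:exp}
If $f$ is $\kappa$-soft, then $\osc f\le\pi^2\kappa$. In particular, $\delta_k\le\pi^2(2/3)^kJ$.
\end{lemma}

\begin{proof}
Let $x$ maximize $f$. Every point of the sphere has the form $R_tx$ with $|t|\le\pi$. Since $f(R_{-t}x)\le f(x)$, we get $f(R_tx)\ge e^{-\pi^2\kappa}f(x)$.
\end{proof}

Once $\delta_k$ is small, the recursion itself improves the rate.

\begin{cor}\label{cor:double}
There is $k_0=k_0(J)$ such that $\delta_k\le\exp(-3^{k-k_0})$ for all $k\ge k_0$.
\end{cor}

\begin{proof}
We first check that any two kernels satisfy
\begin{equation}\label{eq:birk}
\osc(G*G')\le2\osc G\cdot\osc G'.
\end{equation}
Fix $y$ and let $f=G'(\cdot,y)$. For $0\le s\le1$, let $P_{s,x}$ be the probability measure proportional to $G(x,z)f(z)^s\,dz$. The integral $\int G(x,z)\,dz$ does not depend on $x$, so differentiation in $s$ yields
\[
\log\frac{(G*G')(x,y)}{(G*G')(x',y)}
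=\int_0^1\Big(\int\log f\,dP_{s,x}-\int\log f\,dP_{s,x'}\Big)\,ds.
\]
The density of $P_{s,x}$ with respect to $P_{s,x'}$ is at least $e^{-2\osc G}$. Their total variation distance is therefore at most $2\osc G$, which gives \eqref{eq:birk}.

Convolution with $G_0$ does not increase $\osc$, and squaring doubles it. Hence \eqref{eq:rec} and \eqref{eq:birk} give $\delta_k\le8\delta_{k-1}^3$, and so $3\delta_k\le(3\delta_{k-1})^3$. By Lemma~\ref{lem:exp} we can choose $k_0$ with $3\delta_{k_0}\le1/e$.
\end{proof}

\subsection{The infinite graph}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Start from the infinite rooted binary tree. For each $k\ge1$, replace each of the $2^k$ edges between generations $k-1$ and $k$ by a copy of $D_{\lfloor k/3\rfloor}$. The resulting graph $\Gamma$ is planar and has maximum degree $3$.

\medskip\noindent{\bf Uniqueness.}
Let $\Gamma_k$ be the part of $\Gamma$ up to generation $k$, and let $\mu_k$ be the $O(n)$ measure on this finite graph with free boundary conditions. In any Gibbs state, condition on the spins of the tree vertices of generation $k$. The conditional law on $\Gamma_{k-1}$ has a density with respect to $\mu_{k-1}$ that is proportional to a product of $2^k$ values of $G_{\lfloor k/3\rfloor}$. This density lies between $e^{-\varepsilon_k}$ and $e^{\varepsilon_k}$, where $\varepsilon_k=2^k\delta_{\lfloor k/3\rfloor}$. By Corollary~\ref{cor:double}, $\varepsilon_k\to0$. Hence all Gibbs states agree on every event that depends on finitely many spins.

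\medskip\noindent{\bf Transient percolation.}
Take $p=0.99$, and let $q_k$ be the probability that the terminals of $D_k$ are not joined by an open path. Then $q_0=0.01$ and $q_k\le0.02+(3q_{k-1})^2$, so $q_k\le0.03$ for all $k$. The tree edges whose copies are crossed therefore dominate Bernoulli percolation on the binary tree with parameter $s=0.97$.

In the latter percolation, for an edge $e$ ending in generation $k$, let $Z_N(e)$ count the vertices of generation $N$ that are joined to the root by an open path through $e$. The limits $F(e)=\lim_N(2s)^{-N}Z_N(e)$ form a flow from the root. The path from the root through $e$ is open with probability $s^k$. Given this event, $F(e)$ is distributed as $(2s)^{-k}W$, where $W$ is the martingale limit of a supercritical Galton--Watson process with bounded offspring. In particular, $\E W=1$ and $\E W^2<\infty$.

Route $F(e)$ along a simple open crossing of the copy that replaces $e$. The resulting flow in $\Gamma$ has expected energy at most
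\[
\E W^2\sum_{k\ge1}2^ks^k(2s)^{-2k}\cdot2\cdot3^{k/3},
\]
which is finite because $3^{1/3}<2s$. The flow is nonzero with positive probability, so the cluster of the root is transient with positive probability. The existence of a transient cluster is unaffected by changing finitely many edges, and hence has probability one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SB}]
Write $e^{Jx\cdot y}=c+G(x,y)$ with $c=e^{-J}/2$. The kernel $G$ is smooth and positive, so it is $\kappa$-soft for some $\kappa$. Fix a finite set $\Lambda$, a vertex $v\in\Lambda$, and the spins outside $\Lambda$. Expanding the product of $c+G$ over the edges that meet $\Lambda$ couples the spins with the random set $\omega$ of edges that carry the factor $G$. Given the spins, the edges belong to $\omega$ independently, each with probability at most $p=1-e^{-2J}/2$. Thus $\omega$ is dominated by percolation with parameter $p$.

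Let $f$ be the density of $\sigma_v$ given $\omega$. Take a real function $h$ with $h(v)=1$ that vanishes outside $\Lambda$, and rotate each spin $\sigma_u$ by the angle $\pm th(u)$. The Cauchy--Schwarz argument of Claim~\ref{clm:soft} shows that $f$ is soft with parameter $\kappa\sum_{uu'\in\omega}(h(u)-h(u'))^2$. The minimum of this sum over $h$ is the effective conductance $\mathcal C_\Lambda(\omega)$ between $v$ and $\Lambda^c$, which is increasing in $\omega$. By Lemma~\ref{lem:exp}, the total variation distance between the law of $\sigma_v$ and the uniform law is at most
\[
\E_p\min\{1,\pi^2\kappa\,\mathcal C_\Lambda\}.
\]
If $\Gamma$ does not have transient percolation, then by the zero-one law the cluster of $v$ is almost surely finite or recurrent. The bound then tends to zero as $\Lambda$ exhausts $\Gamma$.
\end{proof}

\section{From trapped vortices to non-uniqueness}

This section contains the proof of Theorem~\ref{thm:many}. We now write spins as angles in $\T=\R/\Z$, so that a rotor edge has weight $K(\theta)=e^{J\cos2\pi\theta}$.

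\subsection{A recurrent network}

For $i\ge3$ put
\[
\lambda_i=\sqrt{\log i},\qquad h_i=\lceil2^i/\lambda_i\rceil,\qquad w_i=\lceil i\lambda_i\rceil.
\]
A \emph{ring of type $i$} is a cycle with vertex set $\Z/2^i\Z$. The network $H$ consists of concentric rings $C_0,C_1,\ldots$: first $h_3$ rings of type $3$, then $h_4$ rings of type $4$, and so on. A \emph{spoke} joins the vertex $a$ of $C_j$ to the vertex $a$ of $C_{j+1}$ if the two rings have the same type, and to the vertex $2a$ otherwise. Thus $H$ is planar, and each face other than the central one has four or five edges.

If $C_j$ has type $i$, we give the same type to its edges and to the spokes and faces between $C_j$ and $C_{j+1}$. An edge or face $e$ of type $i$ has weight $w(e)=w_i$. There are at most $4^i$ faces and $2\cdot4^i$ edges of type $i$. Since $w_i/i\to\infty$,
\begin{equation}\label{eq:summable}
\sum_i4^ie^{-cw_i}<\infty\qquad\text{for every }c>0.
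\end{equation}
The spokes between consecutive rings form disjoint cutsets, and
\[
\sum_i\frac{h_i}{2^iw_i}\ge\sum_i\frac1{2i\log i}=\infty.
\]
By the Nash-Williams criterion, $H$ with conductances $w$ is recurrent.

\subsection{The cost of changing the winding number}

A \emph{form} is an antisymmetric real function $\xi$ on oriented edges. It is \emph{integral} if its sum along every cycle is an integer. Its counterclockwise sum around a face $f$ is the \emph{charge} $q_f$, and its counterclockwise sum along the $j$th ring is denoted by $Q_j$.

The next lemma says that a lasting change of $Q_j$ costs energy logarithmic in the circumference. Bounds of this kind are standard for vortices \cite{Jer,San}. The proof below borrows a maximal function estimate from Nguyen \cite{Ngu}.

\begin{lemma}\label{lem:cyl}
Let $\xi$ be an integral form on the square grid $(\Z/2^i\Z)\times\{1,\ldots,h\}$, where $i\ge3$ and $h\ge2^{i/2}$. Let $E=\sum_e\xi(e)^2$, with each edge counted once. If $E\le i/200$, then there is an integer $Q$ such that
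\[
\sum_{j=1}^h|Q_j-Q|\le8\cdot2^{i/2}E.
\]
\end{lemma}

\begin{proof}
A \emph{segment} is a path that starts at a vertex and goes straight in one of the two positive coordinate directions. Call it \emph{bad} if the sum of $\xi$ along it has absolute value at least $1/4$. Let $N_\ell$ be the number of bad segments of length $\ell$.

For a vertex $v$ and a direction $d$, let $M(v,d)$ be the largest average of $|\xi|$ over a segment that starts at $v$ in direction $d$. The one-sided Hardy--Littlewood inequality, applied in each row and column, gives $\sum_{v,d}M(v,d)^2\le4E$. A bad segment from $v$ in direction $d$ has length at least $1/(4M(v,d))$. Summing over the powers of two $\ell\le2^{i/2}$, we get
\[
\sum_\ell\frac{N_\ell}{\ell^2}\le\frac43\sum_{v,d}16M(v,d)^2\le\frac{256}3E\le\frac i2.
\]
The sum has more than $i/2$ terms, so $N_\ell<\ell^2$ for some such $\ell$.

The vertices fall into $\ell^2$ classes according to their coordinates modulo $\ell$. Some class $(a,b)$ contains no starting point of a bad segment of length $\ell$. The sum of $\xi$ around an $\ell\times\ell$ square with corners in this class is an integer of absolute value less than $1$, so it is zero. Consequently $Q_j$ takes a single value $Q$ for all $j\equiv b\pmod\ell$.

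These rings cut the grid into strips, each containing fewer than $\ell$ further rings. For a ring $j$ in a strip, $|Q_j-Q|$ is at most the sum of $|q_f|$ over that strip. The charges are integers, every face has four edges, and every edge borders at most two faces. Hence
\[
\sum_j|Q_j-Q|\le\ell\sum_f|q_f|\le\ell\sum_fq_f^2\le8\ell E.\qedhere
\]
\end{proof}

For a form on $H$, write $\|\xi\|^2=\sum_ew(e)\xi(e)^2$. Put $a_j=w_i2^{-i}$ when $C_j$ has type $i$.

\begin{lemma}\label{lem:hardy}
For every $\varepsilon>0$ there is $B_\varepsilon<\infty$ such that every finitely supported integral form $\xi$ on $H$ satisfies
\[
\sum_ja_j|Q_j|\le\varepsilon\|\xi\|^2+B_\varepsilon.
\]
\end{lemma}

\begin{proof}
Consider the rings of types $i$ and $i+1$ and the spokes between them. In the rings of type $i+1$, discard the spokes at odd vertices, and merge the two ring edges at each odd vertex by adding their values of $\xi$. This gives an integral form on a square grid of circumference $2^i$ with $h_i+h_{i+1}\ge2^{i/2}$ rings, and it leaves the numbers $Q_j$ unchanged. Let $E_i$ be the sum of squares of this form. Each edge of $H$ is used for at most two values of $i$, so
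\begin{equation}\label{eq:Ei}
w_iE_i\le2\|\xi\|^2\qquad\text{and}\qquad\sum_iw_iE_i\le4\|\xi\|^2.
\end{equation}
Fix a large integer $i_0$. Let $k$ be the least integer such that $k\ge i_0$ and $E_i\le i/200$ for all $i>k$.

\medskip\noindent{\bf Types above $k$.}
For each $i>k$, Lemma~\ref{lem:cyl} provides an integer $Q^{(i)}$. At most $i2^{i/2}$ rings of type $i+1$ have $Q_j\ne Q^{(i)}$ or $Q_j\ne Q^{(i+1)}$. For large $i_0$ this number is smaller than $h_{i+1}$, so $Q^{(i)}=Q^{(i+1)}$. Since $\xi$ is finitely supported, it follows that $Q^{(i)}=0$ for all $i>k$. By Lemma~\ref{lem:cyl} and \eqref{eq:Ei}, the rings of type above $k$ contribute at most
\[
\sum_{i>k}w_i2^{-i}\cdot8\cdot2^{i/2}E_i\le32\cdot2^{-i_0/2}\|\xi\|^2.
\]

\medskip\noindent{\bf Types at most $k$.}
The Cauchy--Schwarz inequality on each ring gives $\sum_ja_jQ_j^2\le\|\xi\|^2$. The sum of $a_j$ over the rings of type at most $k$ is
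\[
\sum_{i\le k}h_iw_i2^{-i}\le\sum_{i\le k}4i\le4k^2.
\]
These rings therefore contribute at most $2k\|\xi\|$. If $k=i_0$, this is at most $\varepsilon\|\xi\|^2/2+2i_0^2/\varepsilon$. If $k>i_0$, then $E_k>k/200$, and \eqref{eq:Ei} gives $\|\xi\|^2\ge k^2\lambda_k/400$. In that case
\[
2k\|\xi\|\le40\lambda_{i_0}^{-1/2}\|\xi\|^2.
\]
Taking $i_0$ large in terms of $\varepsilon$ completes the proof.
\end{proof}

\subsection{Persistence of winding}

For $b>0$, let
\[
V_b(\theta)=\sqrt{b/\pi}\,\sum_{m\in\Z}e^{-b(\theta+m)^2}
\]
be the wrapped Gaussian density, known as the Villain weight. For the vertex $a$ of a ring of type $i$, put $\vartheta(a)=a/2^i\in\T$. Let $\Lambda_N$ be the set of vertices of $C_0,\ldots,C_{N-1}$, and let $\mathcal E_N$ be the set of edges that meet $\Lambda_N$. Given $\beta>0$ and $r\in\Z$, let $P_N^r$ be the law on $\Theta\in\T^{\Lambda_N}$ with density proportional to
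\[
\prod_{uv\in\mathcal E_N}V_{\beta w(uv)}(\Theta_v-\Theta_u),\qquad\text{where $\Theta=r\vartheta$ on $C_N$.}
\]
Let $A_j^r$ be the event that the increments of $\Theta$ along $C_j$ have representatives in $[-1/4,1/4]$ and that these representatives sum to $r$. This event is closed, and for fixed $j$ different values of $r$ give disjoint events.

\begin{lemma}\label{lem:villain}
For every $\beta>0$ and $r\in\Z$,
\[
\lim_{j\to\infty}\ \inf_{N>j}\ P_N^r\big(A_j^r\cap\cdots\cap A_{N-1}^r\big)=1.
\]
\end{lemma}

\begin{proof}
We use the classical splitting of the Villain model into vortices and a Gaussian spin wave \cite{JKKN}. Constants below may depend on $\beta$ and $r$, but not on $N$.

Expand the sums that define the weights. This attaches to each edge $uv\in\mathcal E_N$ a real number $\eta(uv)\equiv\Theta_v-\Theta_u\pmod1$, and the weight of a configuration becomes $\exp(-\beta\sum_{\mathcal E_N}w\eta^2)$. Let $\alpha$ be the form that equals $2^{-i}$ on counterclockwise ring edges of type $i$ and vanishes on spokes. Modulo $1$, it is the gradient of $\vartheta$. Put $\xi=\eta-r\alpha$ on $\mathcal E_N$ and $\xi=0$ elsewhere. This identifies the configurations with the integral forms supported on $\mathcal E_N$. Up to a constant factor, their weight is
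\begin{equation}\label{eq:weight}
\exp\Big(-\beta\|\xi\|^2-2\beta r\sum_ja_jQ_j\Big).
\end{equation}

Let $q$ be the vector of charges of the non-central faces. It determines the central charge, because $Q_N=0$. The forms with a given $q$ make up a coset of the space of gradients $d\varphi$ of real functions supported on $\Lambda_N$, and the reference measure is Lebesgue measure on each coset. Let $\xi_q$ be the element of least norm in the coset. The numbers $Q_j$ depend only on $q$, and
\[
\|\xi_q+d\varphi\|^2=\|\xi_q\|^2+\|d\varphi\|^2.
\]
Thus $\xi=\xi_q+d\varphi$, where $d\varphi$ is centered Gaussian and independent of $q$. As $d\varphi$ is an orthogonal projection of independent Gaussians on the edges, the variance of $d\varphi(e)$ is at most $1/(2\beta w(e))$.

The probability of $q$ is proportional to the value of \eqref{eq:weight} at $\xi_q$, and this value is $1$ when $q=0$. Lemma~\ref{lem:hardy} with $\varepsilon=1/(4|r|+1)$ therefore gives
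\[
\Pr(q)\le B\exp(-\beta\|\xi_q\|^2/2).
\]
A non-central face $f$ has at most five edges, each of weight at least $w(f)$. Hence $\sum_fw(f)q_f^2\le10\|\xi_q\|^2$, and by \eqref{eq:summable},
\[
\E\exp(\beta\|\xi_q\|^2/4)\le B\prod_f\sum_{m\in\Z}e^{-\beta w(f)m^2/40}\le B'.
\]
Apply Markov's inequality to the event $|\xi_q(e)|\ge1/10$, and the Gaussian tail bound to the event $|d\varphi(e)|\ge1/10$. For every edge $e$ we obtain
\begin{equation}\label{eq:edge}
\Pr\big(|\xi(e)|\ge1/5\big)\le(B'+2)\,e^{-\beta w(e)/400}.
\end{equation}

Suppose that $|\xi(e)|<1/5$ for all edges on or outside $C_j$. Then every face outside $C_j$ has charge zero, so $Q_j=\cdots=Q_N=0$. Thus $\eta$ sums to $r$ along each of $C_j,\ldots,C_{N-1}$. If $j$ is large in terms of $r$, then also $|\eta|\le1/4$ on these rings, and the events $A_j^r,\ldots,A_{N-1}^r$ all hold. By \eqref{eq:edge} and \eqref{eq:summable}, the probability that our supposition fails tends to zero as $j\to\infty$, uniformly in $N$.
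\end{proof}

\subsection{Powers and convolutions}

It remains to realize this model with rotor edges and bounded degrees. Call a smooth, positive, even function $g$ on $\T$ \emph{admissible} if its Fourier coefficients are nonnegative and $\hat g(1)>0$. Such a function satisfies
\[
g(0)-g(\theta)\ge2\hat g(1)(1-\cos2\pi\theta).
\]
Its only maximum is therefore at zero, and $\beta(g):=-g''(0)/(2g(0))$ is positive.

The next lemma describes $m$ bundles in series, each consisting of $wm$ parallel links of weight $g$. It is a version of the known approximation of a Villain edge by a chain of stiff rotor edges, used for instance in \cite{AHPS}.

\begin{lemma}\label{lem:clt}
Let $g$ be admissible and let $w\ge1$ be an integer. Let $f_m$ be the probability density proportional to $g^{wm}$. As $m\to\infty$, the $m$-fold convolution $f_m^{*m}$ converges uniformly to $V_{\beta(g)w}$.
\end{lemma}

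\begin{proof}
Write $\beta=\beta(g)$, and let $X\in[-1/2,1/2]$ have density $f_m$. Laplace's method gives $\E X^2=(1+o(1))/(2\beta wm)$ and $\E X^4=O(m^{-2})$. For each fixed $t\in\Z$, it follows that
\[
\hat f_m(t)^m=(\E\cos2\pi tX)^m\longrightarrow e^{-\pi^2t^2/(\beta w)}=\hat V_{\beta w}(t).
\]
For a summable majorant, note that
\[
I:=\int\frac{(f_m')^2}{f_m}=-\int f_m\,(\log f_m)''\le Bm,
\]
where $B$ depends only on $g$ and $w$. Integration by parts and the Cauchy--Schwarz inequality give
\[
4\pi^2t^2\hat f_m(t)^2=\Big(\int f_m'(\theta)\sin2\pi t\theta\,d\theta\Big)^2\le I\,\E\sin^22\pi tX\le I\big(1-\hat f_m(t)^2\big).
\]
Hence, for $m\ge2$,
\[
|\hat f_m(t)|^m\le\Big(1+\frac{4\pi^2t^2}{Bm}\Big)^{-m/2}\le\Big(1+\frac{2\pi^2t^2}{B}\Big)^{-1}.
\]
The Fourier coefficients therefore converge in $\ell^1(\Z)$.
\end{proof}

\subsection{Replacing a vertex of large degree}

We shall replace each vertex of large degree by a large magnetized torus. For this we need the following known result. The positivity of the magnetization is due to Fr\"ohlich, Simon and Spencer \cite{FSS}. The description of the states is due to Fr\"ohlich and Pfister \cite{FP}, building on \cite{MMP}.

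\begin{thm}[\cite{FP,FSS,MMP}]\label{thm:FP}
For all sufficiently large $J$ outside a countable set, the rotor model on $\Z^3$ has a Gibbs state $\mu$ with the following properties. It is extremal, invariant under translations and under $\theta\mapsto-\theta$, and $\mu(\cos2\pi\theta_0)>0$. Every translation-invariant Gibbs state is a mixture of global rotations of $\mu$.
\end{thm}

Fix such a $J$. Let $\rho$ be the density of $\theta_0$ under $\mu$, which is positive, continuous and even. For $s\ge1$ put
\[
U_s(x_1,\ldots,x_s)=\int_\T\prod_{a=1}^s\rho(x_a-\Theta)\,d\Theta.
\]

\begin{lemma}\label{lem:torus}
For all $s\ge1$ and $\varepsilon>0$ there is a torus $(\Z/L\Z)^3$ with $s$ distinct marked vertices whose joint spin density $U$, in the rotor model on that torus, satisfies $|\log(U/U_s)|\le\varepsilon$.
\end{lemma}

\begin{proof}
Every local limit of the torus measures is a Gibbs state invariant under translations and global rotations. By Theorem~\ref{thm:FP}, it equals the uniform mixture $\bar\mu$ of the rotations of $\mu$. The state $\mu$ is tail trivial and hence mixing. We can therefore choose $s$ sites, one after another and far apart, whose joint law under $\mu$ is arbitrarily close to $\rho^{\otimes s}$ in the weak topology. Their law under $\bar\mu$, and then on a large torus, is arbitrarily close to the law with density $U_s$.

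On every torus, $\log U$ is $12\pi J$-Lipschitz in each variable, and $U$ integrates to one. By the Arzel\`a--Ascoli theorem, weak convergence of such densities implies uniform convergence of their logarithms.
\end{proof}

\subsection{The full construction}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
With $J$ as above, let $g=\rho*K*\rho$. Then $\hat g(t)=\hat\rho(t)^2\hat K(t)$. The coefficients $\hat K(t)$ are positive, the coefficients $\hat\rho(t)$ are real, and $\hat\rho(1)>0$. So $g$ is admissible. Put $\beta=\beta(g)$.

\medskip\noindent{\bf The graph.}
Form a multigraph $M$ by replacing each edge $e$ of $H$ with a chain of $m_e$ bundles, each consisting of $w(e)m_e$ parallel edges. Suppose that every edge of $M$ has weight $g$. Integrating out the inner vertices of the chain then gives, up to a constant, the weight $F_e=f_{m_e}^{*m_e}$ of Lemma~\ref{lem:clt}. By that lemma we may choose the numbers $m_e$ so that
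\begin{equation}\label{eq:err1}
\sum_e\sup\big|\log(F_e/V_{\beta w(e)})\big|\le1.
\end{equation}
The chain has effective conductance $w(e)$, so $M$ is recurrent.

Next, replace each vertex $v$ of $M$ by a torus $T_v$ from Lemma~\ref{lem:torus}, with one marked vertex for each edge of $M$ at $v$. Denote the density of its marked spins by $U^v$, and choose the tori so that
\begin{equation}\label{eq:err2}
\sum_v\sup\big|\log(U^v/U_{\deg v})\big|\le1.
\end{equation}
For each edge of $M$, join the two corresponding marked vertices by an edge. The resulting graph $\Gamma'$ is connected and has maximum degree $7$. Contracting the tori gives $M$ and cannot increase effective resistances, so $\Gamma'$ is recurrent.

\medskip\noindent{\bf The states.}
Given spins $\theta$ on $\Gamma'$, attach independent auxiliary angles $\Theta_v$ to the tori, with conditional densities
\[
k_v(\Theta\mid\theta)=\frac{\prod_a\rho(x_a-\Theta)}{U_{\deg v}(x)},
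\]
where $x$ is the vector of marked spins of $T_v$. Fix $r\in\Z$. Let $M_N$ be the union of the chains that replace the edges of $\mathcal E_N$, and let $\Gamma'_N$ be the corresponding part of $\Gamma'$. Take the rotor weight on $\Gamma'_N$, multiply it by $\prod_{v\in M_N}k_v(\Theta_v\mid\theta)$, fix $\Theta_v=r\vartheta(v)$ for $v\in C_N$, and normalize. Call this law $\nu_N^r$.

Each factor $k_v$ with $v\notin C_N$ integrates to one. Hence the marginal of $\theta$ satisfies the Gibbs condition away from the tori of $C_N$. Let $\nu^r$ be a subsequential weak limit of $\nu_N^r$. All conditional densities involved are continuous and local. Under $\nu^r$, the law of $\theta$ is therefore a Gibbs state $\mu^r$ on $\Gamma'$, and given $\theta$ the angles $\Theta_v$ are independent with densities $k_v$.

\medskip\noindent{\bf Singularity.}
We compute the law of $\Theta$ on $\Lambda_N$ under $\nu_N^r$. After its unmarked spins are integrated out, the torus $T_v$ contributes a constant multiple of
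\[
\frac{U^v(x)}{U_{\deg v}(x)}\prod_a\rho(x_a-\Theta_v).
\]
By \eqref{eq:err2}, dropping all these fractions changes the total weight by a factor between $1/e$ and $e$. Integrating out the marked spins then leaves a factor $g(\Theta_v-\Theta_u)$ for each edge $uv$ of $M_N$. Integrating out the inner vertices of the chains leaves the factors $F_e$. By \eqref{eq:err1}, the law of $\Theta$ on $\Lambda_N$ therefore has density at most $e^4$ with respect to $P_N^r$.

Consequently, the conclusion of Lemma~\ref{lem:villain} also holds for $\nu_N^r$. The events $A_j^r$ are closed, so it passes to the limit: $\nu^r$-almost surely, $A_j^r$ holds for all large $j$. The measures $\nu^r$, $r\in\Z$, are thus mutually singular. They share the same conditional law of $\Theta$ given $\theta$, so the total variation distance between any two of them equals the distance between their $\theta$-marginals. Hence the Gibbs states $\mu^r$ are mutually singular.
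\end{proof}

\begin{remark}\label{rem:planar}
If unbounded degrees are allowed, the tori and Theorem~\ref{thm:FP} are not needed. For any $J>0$, take $g=K*K$, build $M$ as above, and subdivide each of its edges once. Integrating out the new vertices gives the weight $g$ on every edge of $M$. With the boundary condition $r\vartheta$ on $C_N$, the law on $\Lambda_N$ has density at most $e^2$ with respect to $P_N^r$. This yields a recurrent planar graph with infinitely many mutually singular Gibbs states at the prescribed $J$.
\end{remark}

\end{document}
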